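\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\We}{\mathsf{W}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\begin{center}
{\Large\bf Difference systems in simple Lie groups and their reconstruction by the non-perturbative topological recursion}
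\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This article determines how the topological recursion is related to the formal WKB solutions of difference and $q$-difference systems $\delta_\hbar\Psi=L(x;\hbar)\Psi$, where $L$ is rational with values in any complex simple Lie group. We assume only that the turning points are simple. The genus, the singularities and the dependence on $\hbar$ are arbitrary, and no Lax pair is needed. We prove that, in a suitable rational gauge, the determinantal correlation functions equal to all orders the non-perturbative topological recursion differentials of the cameral curve. In types $B,C,F,G$, the gauge and the curve are those of the simply-laced unfolding. For simply-laced groups we obtain a bijection between the quantizations of a classical system and the input data of the recursion, and a necessary and sufficient condition for the topological type property. For non-constant systems with generic singularities this property never holds in types $D$ and $E$, so the theta function cannot be dispensed with.
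\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General context}

A linear system with a small parameter $\hbar$ produces two families of differentials. Its formal WKB solutions give correlation functions $W_n$, through the determinantal formulas of Berg\`ere and Eynard \cite{BE}. Its classical limit gives a spectral curve, and hence the differentials $\omega_{g,n}$ of the topological recursion \cite{EO}. For differential systems satisfying a list of conditions called the topological type property, one has \cite{BE,BBE}
\begin{equation}\label{naive}
W_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}.
\end{equation}

Marchal \cite{Mar} brought this picture to difference systems $\Psi(x+\hbar)=L(x;\hbar)\Psi(x)$. He proved \eqref{naive} for the $2\times2$ system that governs the Gromov-Witten invariants of $\PP$, and deduced a conjecture of Dubrovin and Yang \cite{DY}. He left four questions open. Does the result hold for a large class of rational matrices? Does it extend to other Lie groups? Is the topological type property necessary? Which of the many systems with a given classical limit does the recursion select?

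We answer these questions for systems with simple turning points. The identity \eqref{naive} turns out to be exceptional, but a corrected identity always holds. The recursion has to be run on the cameral curve and then summed over filling fractions against a theta function. The article is organized as follows.
\begin{itemize}
\item Section \ref{SecWKB} constructs the WKB solutions and the correlation functions. It shows that every system can be put in a rational gauge, called tame, that is adapted to its singular points.
\item Section \ref{SecTR} defines the recursion and states the main result, Theorem \ref{main}: \emph{the correlation functions of every tame system with simple turning points are the non-perturbative differentials of its cameral curve}. The input data are the polar parts of $W_1$ at the singular points and the quantum periods.
\item Section \ref{SecProof} proves this theorem and expresses the wave functions of the recursion through $\Psi$.
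\item Section \ref{SecQ} shows that every input datum comes from exactly one tame system, up to a constant conjugation (Theorem \ref{bij}).
\item Section \ref{SecTT} shows that \eqref{naive} is equivalent to the topological type property and forces the Prym variety to be a point (Theorem \ref{TT}). With generic singularities this variety has dimension at least $r-3$, $5$, $10$, $21$ in types $D_r$, $E_6$, $E_7$, $E_8$ (Theorem \ref{nogo}). We recover the $\PP$ case and treat the groups that are not simply-laced.
\end{itemize}
All statements concern formal series in $\hbar$.

\subsection{Known results}

For differential systems, the topological type property was proved in any rank in \cite{BEM}, for genus zero curves and with an auxiliary time evolution. Correlation functions and loop equations for general Lie algebras appear in \cite{EBM}. The non-perturbative completion of the recursion is due to Eynard, Mari\~no and Borot \cite{EM,BoE}. It was used to construct differential systems from algebraic curves in \cite{Iw,MO,EGMO}. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS} proved that it is KP integrable, whereas the ordinary recursion is so only in genus zero. These works go from the curve to the system, in type $A$.

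For difference equations, genus zero quantum curves are treated in \cite{HS1}, and Hock and Shadrin \cite{HS2} settled the genus one example of the figure-eight knot. Recursions with Weyl group symmetry were studied on particular curves in \cite{Mil,BB}. The classical limits of our systems are multiplicative Higgs fields \cite{HM,EP}, whose cameral curves and Prym varieties are as in \cite{Don}. We know of no earlier reconstruction theorem for general difference systems, even in rank two.

Several ideas in the proof are borrowed. The interpretation of determinantal formulas as current correlators is in \cite{EBM}. The passage from a difference system to a differential one is in \cite{Mar}, and it is used locally at branchpoints in \cite{HS2}. Representing a branchpoint by a state of a twisted boson is the idea of Kostov and Orantin \cite{KO}. Our derivation of the theta function follows Segal and Wilson \cite{SW}. The step that joins these ideas is Proposition \ref{local}: the state that a WKB solution creates at a turning point lies in the Fock space of the Cartan currents, by the theorem of Lepowsky and Wilson \cite{LW}.

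\section{WKB solutions of difference systems in a Lie group}\label{SecWKB}

\subsection{The cameral curve}

Let $\g$ be a simple Lie algebra of rank $r$. We assume that it is simply-laced until Section \ref{SecBCFG}. Let $G$ be its adjoint group; a system in $GL_n$ is treated through its image in $PGL_n$. We write $T$, $\h$, $\We$, $Q$ for a maximal torus, its Lie algebra, the Weyl group and the root lattice. The invariant form is normalized by $(\alpha,\alpha)=2$ for roots $\alpha$, and it identifies $\h$ with $\h^*$. We write $\tr$ for the trace in any non-trivial representation, rescaled so that $\tr(XY)=(X,Y)$.

At a point $a\in\PP$ we use the coordinate $t=x-a$, or $t=1/x$ at infinity, and we set $\OO_a=\C[[t]]$ and $K_a=\C((t))$. For a ring $A$ we put $G_1(A)=\exp(\hbar\,\g(A)[[\hbar]])$.

Let $s=x$ (difference case) or $s=\log x$ ($q$-difference case). Put $\partial=d/ds$ and $\delta_\hbar=e^{\hbar\partial}$. Let $S\subset\PP$ be a finite set containing the zeros of $\partial$, and let $\OO(U)$ be the ring of rational functions regular on $U=\PP\setminus S$. A \emph{system} is an equation
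\begin{equation}\label{system}
\delta_\hbar\Psi=L\Psi,\qquad L=L_0+O(\hbar)\in G(\OO(U)[[\hbar]]),
\end{equation}
whose discriminant $\Delta=\prod_\alpha(1-\alpha(L_0))\in\OO(U)$ is not identically zero. The zeros of $\Delta$ form the set $\RR\subset U$ of \emph{turning points}. The gauge transformation $\Psi=R\Psi^R$ replaces $L$ by $L^R=(\delta_\hbar R)^{-1}LR$.

The pairs $p=(x,gT)$ with $x\in U\setminus\RR$ and $g^{-1}L_0(x)g\in T$ form a principal $\We$-cover $\Sigma^\circ$ of $U\setminus\RR$. Its smooth compactification $\Sigma$, which may be disconnected, is the \emph{cameral curve}. We put
\[
M_0(p)=\Ad_g|_\h:\h\to\g,\qquad e^{y(p)}=g^{-1}L_0(x)g,
\]
so that $M_0(wp)=M_0(p)w^{-1}$. An $\h$-valued function or form $\xi$ on $\Sigma$ is \emph{equivariant} if $w^*\xi=w\xi$ for all $w\in\We$. Then $M_0\xi$ descends to $\PP$. We will often use
\begin{equation}\label{orth}
[M_0h,M_0h']=0,\qquad (M_0h,M_0h')=(h,h'),\qquad (dM_0\,h,M_0h')=0 .
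\end{equation}

\begin{definition}\label{simple}
Let $b$ be a turning point and let $p\in\Sigma$ lie above it. We call $b$ \emph{simple} if the roots equal to $1$ on $e^{y(p)}$ are $\pm\alpha_1,\dots,\pm\alpha_k$ with the $\alpha_i$ mutually orthogonal, and each function $(e^{(\alpha_i,y)}-1)^2/(x-b)$ is finite and non-zero at $p$.
\end{definition}

Simple zeros of $\Delta$ correspond to $k=1$. \emph{From now on all turning points are assumed to be simple.} If $\RR$ is empty we add one point of $U$ to it, and treat that point as a turning point with $k=0$.

\subsection{The map $M(p;\hbar)$ and the correlation functions}

\begin{lemma}\label{split}
Let $\mathsf K\subset G$ be connected and reductive, and let $g\in\mathsf K(\OO_a[[\hbar]])$ have value $g(0)$ at $t=\hbar=0$. Let $C$ be the connected centralizer in $\mathsf K$ of the semisimple part $c$ of $g(0)$. Then $g^H\in C(\OO_a[[\hbar]])$ for some $H\in\mathsf K(\OO_a[[\hbar]])$ with $H(0)=1$.
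\end{lemma}

\begin{proof}
Let $\mathfrak c^\perp$ be the sum of the eigenspaces of $\Ad_c$ in $\operatorname{Lie}\mathsf K$ with eigenvalue different from $1$. The operator $1-\Ad_{g(0)}^{-1}$ is invertible on $\mathfrak c^\perp$. So the conjugation map $\mathsf K\times C\to\mathsf K$ is a submersion at $(1,g(0))$, and Hensel's lemma settles the order $\hbar^0$. Suppose now that $g\equiv g'e^{\hbar^jX}$ modulo $\hbar^{j+1}$, with $g'$ in $C$ and $X$ in $\mathfrak c^\perp$. The gauge transformation $e^{\hbar^jY}$ replaces $X$ by $X+(1-\Ad_{g_0}^{-1})Y$, which vanishes for a unique $Y$ in $\mathfrak c^\perp$.
\end{proof}

The induction on $j$ uses only the invertibility of $1-\Ad_{g_0}^{-1}$. It therefore also works on Zariski open sets covering $\Sigma^\circ$, and over the field of Laurent series at any point of $\Sigma$. It gives a gauge transformation $V$ such that $\Ad_{V_0}|_\h=M_0$ and $\Lambda=L^V$ takes values in $T$. The same induction shows that $V$ is unique up to right multiplication by a $T$-valued series. Hence
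\[
M(p;\hbar)=\Ad_V|_\h=\sum_{j\geq0}M_j(p)\hbar^j
\]
is well defined. Its coefficients are meromorphic on $\Sigma$ and can be computed locally.

The elements of $G_1$ that fix $M_0$ are the $e^{M_0\xi}$ with $\xi=O(\hbar)$. Thus $M=\Ad_{e^Y}M_0$ for a unique $Y=O(\hbar)$ orthogonal to the image of $M_0$. By uniqueness $Y$ is $\We$-invariant, so that
\begin{equation}\label{Ftilde}
M=\Ad_{\tilde F}M_0\qquad\text{for some }\tilde F\in G_1(\OO(U\setminus\RR)).
\end{equation}

The WKB solution of \eqref{system} is $\Psi=Ve^\Phi$, where $\hbar\partial\Phi=\frac{\hbar\partial}{\delta_\hbar-1}\log\Lambda$. For a form with values in $\h^{\otimes n}$, the notation $p.h$ means that the slot evaluated at $p$ is paired with $h\in\h$.

\begin{definition}[Correlation functions \cite{BE,EBM,Mar}]
We set
\begin{equation}\label{W1}
W_1(p.h)=(V^{-1}dV,h)+\frac1\hbar\Big(\frac{\hbar\partial}{\delta_\hbar-1}\log\Lambda-y,\,h\Big)ds .
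\end{equation}
For $n\geq2$, with $x_i=x(p_i)$ and $X_i=M(p_i;\hbar)h_i$, we set
\begin{equation}\label{Wn}
W_n(p_1.h_1,\dots,p_n.h_n)=-\frac1n\sum_{\sigma\in\mathfrak S_n}
\frac{\tr(X_{\sigma(1)}\cdots X_{\sigma(n)})\,dx_1\cdots dx_n}{(x_{\sigma(1)}-x_{\sigma(2)})\cdots(x_{\sigma(n)}-x_{\sigma(1)})}.
\end{equation}
\end{definition}

Thus $W_1$ is the Cartan part of $\Psi^{-1}d\Psi$ with the multivalued term $\hbar^{-1}y\,ds$ removed. Our sign convention differs from that of \cite{Mar} by $(-1)^n$. The $W_n$ do not depend on the choice of $V$. They are power series in $\hbar$ with equivariant meromorphic coefficients. Under a gauge transformation,
\begin{equation}\label{gauge}
M^R=\Ad_R^{-1}M,\qquad W_1^R(p.h)=W_1(p.h)-(R^{-1}dR,M^Rh).
\end{equation}
For any family $(F_n)_{n\geq1}$ we write $F_n^\bullet=\sum\prod_jF_{|I_j|}(I_j)$, the sum being over partitions of the $n$ arguments, and $F_0^\bullet=1$. We call the $F_n$ the \emph{cumulants} of the $F_n^\bullet$.

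\subsection{The differential operator $D(x;\hbar)$ at a turning point}

\begin{proposition}\label{normal}
Let $b$ be a turning point. After a gauge transformation in $G(\OO_b[[\hbar]])$, the following holds at a suitable point $p_b$ above $b$.
\begin{enumerate}
\item $L$ takes values in a group $C\supset T$ with Lie algebra $\mathfrak c=\z\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_k$. Here $\mathfrak s_i\simeq\mathfrak{sl}_2$ is the root subalgebra of $\alpha_i$, and $\z\subset\h$ is the orthogonal of the $\alpha_i$.
\item A local coordinate at $p_b$ is $z=\sqrt t$ (or $z=t$ if $k=0$). The map $M$ is the identity on $\z$, and $M_0\alpha_i=E_i/z$, where $E_i=\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)\in\mathfrak s_i(\OO_b)$.
\item Subtract a constant from $y$ so that $y(p_b)=0$. Then there is $D\in\mathfrak c(\OO_b[[\hbar]])$ with
\begin{equation}\label{D}
\hbar\partial M=[D,M],\qquad W_1(p.h)+\hbar^{-1}(y,h)ds=\hbar^{-1}(D,Mh)ds .
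\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugate the semisimple part $c$ of $L_0(b)$ into $T$. Lemma \ref{split} brings $L$ to the form $ce^N$, with $N\in\mathfrak c(\OO_b[[\hbar]])$ and $N_0(b)$ nilpotent. Diagonalizing $N_0$ inside $C$ selects the point $p_b$, and Definition \ref{simple} gives the form of $\mathfrak c$. It also says that the component of $N_0$ in $\mathfrak s_i$ has a determinant with a simple zero. That component is therefore conjugate over $\OO_b$ to a unit multiple of $E_i$. Changing $\alpha_i$ to $-\alpha_i$ if necessary, we get the first two points.

For $D\in\mathfrak c(\OO_b[[\hbar]])$ with $D_0=N_0$, solve
\[
\frac{d\mathcal E}{d\sigma}=(\delta_{\sigma\hbar}D)\,\mathcal E,\qquad \mathcal E(0)=1 .
\]
The coefficients of $\mathcal E$ are polynomials in $\sigma$, and $\mathcal E(1)=e^{N_0}+O(\hbar)$. Adding $\hbar^jX$ to $D$ changes $\mathcal E(1)$ at leading order by $\hbar^j\,d\exp_{N_0}(X)$. This differential is invertible because $N_0(b)$ is nilpotent. Hence we can choose $D$ with $\mathcal E(1)=e^N$.

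By the induction of Lemma \ref{split}, there is a $C$-valued $V$ over $\C((z))[[\hbar]]$ such that $\mathsf d=\Ad_V^{-1}D-\hbar V^{-1}\partial V$ lies in $\h$, with $\mathsf d_0=y$. The series $(\delta_{\sigma\hbar}V)^{-1}\mathcal E(\sigma)V$ solves the equation above with $\mathsf d$ in place of $D$. So $L^V=c\exp\big(\frac{\delta_\hbar-1}{\hbar\partial}\mathsf d\big)$. Thus $V$ also diagonalizes $L$, and \eqref{D} follows from \eqref{W1}.
\end{proof}

\subsection{Choice of gauge at the singular points}

\begin{definition}
A system is \emph{tame} if at every $a\in S$:
\begin{enumerate}
\item[(i)] $M_0\,dt$ is holomorphic on $\Sigma$ above $a$;
\item[(ii)] $M=\Ad_{H_a}M_0$ for some $H_a\in G_1(\OO_a)$.
\end{enumerate}
\end{definition}

Condition (i) is equivalent to
\begin{enumerate}
\item[(i$'$)] $M_0\xi\in\g(\OO_a)$ for every equivariant holomorphic germ $\xi$ above $a$.
\end{enumerate}
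Indeed, a form on $\PP$ with holomorphic pullback is holomorphic, so (i) implies (i$'$). Conversely, (i$'$) says that $M_0\xi\,dt$ has no residue for equivariant holomorphic $\xi$. By averaging over $\We$ this holds for all holomorphic germs $\xi$, which gives (i). By Proposition \ref{normal}, condition (i) holds automatically at all points of $U$.

\begin{lemma}\label{taming}
Assume (i). Suppose that $\tilde F$ satisfies \eqref{Ftilde} and is regular on $S$ modulo $\hbar^j$, with $j\geq1$. Then $R^{-1}\tilde F$ is regular on $S$ for some $R\in G_1(\OO(U))$ with $R\equiv1$ modulo $\hbar^j$. In particular $L^R$ is tame.
\end{lemma}

\begin{proof}
At each order in $\hbar$, remove the polar parts on $S$ with an element of $\g(\OO(U))$.
\end{proof}

\begin{proposition}\label{tamegauge}
For every system and every $o\in U\setminus\RR$, there is $R\in G(\OO(U\setminus\{o\})[[\hbar]])$ such that $L^R$ is tame with respect to $S\cup\{o\}$.
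\end{proposition}

The proof is in Appendix \ref{AppA}. Since $R$ is regular at the turning points, tameness is only a choice of gauge at the singularities. Systems with generic singularities are tame as they stand (Proposition \ref{generic}).

Let the system be tame. At $a\in S$ we have $H_a=\tilde Fe^{M_0\xi_a}$ for an equivariant germ $\xi_a$. The curve $\Sigma\setminus x^{-1}(\RR)$ is affine. So there is a series $\xi$ of equivariant meromorphic functions, with poles only above $S\cup\RR$, that has the same polar parts as the $\xi_a$. By (i$'$), the product $F=\tilde Fe^{M_0\xi}$ is regular on $S$. We have obtained
\begin{equation}\label{F}
M=\Ad_FM_0,\qquad F\in G_1(\OO(\PP\setminus\RR)).
\end{equation}
We define the \emph{abelianized one-form} $\eta=W_1^F$, that is,
\begin{equation}\label{eta}
\eta(p.h)=W_1(p.h)-(F^{-1}dF,M_0h).
\end{equation}
It has the same polar parts as $W_1$ above $S$. Replacing $F$ by $Fe^{M_0\xi}$ replaces $\eta$ by $\eta-d\xi$. So the periods of $\eta$ do not depend on $F$. They are the quantum corrections to the periods of $\hbar^{-1}y\,ds$.

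\section{Topological recursion on the cameral curve}\label{SecTR}

\subsection{Equivariant differentials and theta functions}

The space $H^1(\Sigma,\h)^\We$ carries the rational symplectic form $|\We|^{-1}\int_\Sigma(\omega\wedge\omega')$. Let $2\kappa$ be its dimension. Let $\mathcal Q$ be the sheaf on $\PP$ of locally constant equivariant functions with values in $Q$. The image $\Gamma$ of $H^1(\PP,\mathcal Q)$ in $H^1(\Sigma,\h)^\We$ is a lattice of rank $2\kappa$. It defines the \emph{Prym variety}, of dimension $\kappa$.

Choose cycles $\mathcal A_j,\mathcal B_j\in H_1(\Sigma,Q\otimes\mathbb Q)$, $1\leq j\leq\kappa$, whose periods are Darboux coordinates. Let $\nu=(\nu_1,\dots,\nu_\kappa)$ be the basis of equivariant holomorphic forms with $\oint_{\mathcal A_i}\nu_j=\delta_{ij}$, and put $\tau_{ij}=\oint_{\mathcal B_i}\nu_j$. Let $B_\Sigma$ be a $\We$-invariant symmetric bidifferential whose only pole is a double pole on the diagonal with biresidue $1$. We set
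\[
B(p.h,q.h')=\sum_{w\in\We}(h,wh')B_\Sigma(p,wq)+\sum_{i,j}c_{ij}\,\nu_i(p.h)\nu_j(q.h'),
\]
where the $c_{ij}$ are chosen so that the $\mathcal A$-periods vanish. By the bilinear relations, $B$ is symmetric and $\oint_{\mathcal B_j}B=2\pi i\nu_j$.

If $\omega$ is an equivariant form and $\xi$ an equivariant Laurent germ above a finite set, then $(\xi,\omega)$ descends to $\PP$. We write $\omega(\xi)$ for the sum of its residues there. We call $\xi$ \emph{polar} if it contains only negative (possibly fractional) powers of $t$. The form $B(\xi,\cdot)$ has the polar part of $-d\xi$ and no other pole, and
\begin{equation}\label{periods}
\oint_{\mathcal A_j}B(\xi,\cdot)=0,\qquad \oint_{\mathcal B_j}B(\xi,\cdot)=2\pi i\,\nu_j(\xi).
\end{equation}
A non-zero holomorphic form cannot vanish identically near a whole fiber of $x$. Hence $\xi\mapsto\nu(\xi)\in\C^\kappa$ is onto, even for polar germs above a single point.

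\begin{definition}
A \emph{theta function} is an entire function $\theta$ on $\C^\kappa$ with the following property. For each class in $\Gamma$, with $\mathcal A$-periods $m$ and $\mathcal B$-periods $m'$, there is a constant $c\neq0$ such that
\begin{equation}\label{quasi}
\theta(w+\tau m-m')=c\,e^{-2\pi i\,m\cdot w}\,\theta(w).
\end{equation}
\end{definition}

When the periods identify $\Gamma$ with $\mathbb Z^{2\kappa}$, such a function is a multiple of Riemann's theta function with characteristics.

\subsection{The recursion and its non-perturbative completion}

Let $\Omega_U$ be the space of equivariant meromorphic one-forms with poles only above $S$. Below, $(b,\alpha)$ runs over the turning points $b$ and the roots $\alpha\in\{\alpha_1,\dots,\alpha_k\}$ at $p_b$. We write $y_\alpha=(\alpha,y)$, normalized by $y_\alpha(p_b)=0$.

\begin{definition}[Topological recursion]\label{defTR}
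For $\varpi\in\Omega_U[[\hbar]]$, the series $P_n=P_n[\varpi]$ are defined order by order in $\hbar$ by
\begin{multline}\label{TR}
P_{n+1}(p.h,I)=\delta_{n,0}\,\varpi(p.h)+\delta_{n,1}B(p.h,I)
-\hbar\sum_{(b,\alpha)}\Res_{z=0}\frac{\int_0^zB(\,\cdot\,.\alpha,p.h)}{8\,y_\alpha(z)\,ds(z)}\\
\times\Big[P_{n+2}(z.\alpha,z.\alpha,I)+\sum_{I_1\sqcup I_2=I}P_{|I_1|+1}(z.\alpha,I_1)P_{|I_2|+1}(z.\alpha,I_2)\Big].
\end{multline}
Here $I$ is a list of $n$ arguments. The value of $P_2$ on the diagonal is taken after subtracting $2\,dx_1dx_2/(x_1-x_2)^2$.
\end{definition}

For $\varpi=0$ we get $P_n[0]=\sum_{(g,n)\neq(0,1)}\hbar^{2g-2+n}\omega_{g,n}$, and \eqref{TR} is the recursion of \cite{EO} with $\omega_{0,1}=y\,ds$ and $\omega_{0,2}=B$. For $G=PGL_n$, pairing each slot with the first fundamental weight gives the usual $\omega_{g,n}$, $2g-2+n>0$, of the spectral curve $\Sigma/\mathfrak S_{n-1}$.

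A general $\varpi$ deforms $\omega_{0,1}$ by $\hbar\varpi$. Write $\varpi=\int_\gamma B$, where $\gamma$ is a combination of $\mathcal B$-cycles, of residues above $S$ and of paths ending above $S$. Integrating \eqref{TR} over $\gamma$ gives
\begin{equation}\label{shift}
P_n[\varpi]=\sum_{(g,n+j)\neq(0,1)}\frac{\hbar^{2g-2+n+j}}{j!}\int_\gamma\!\cdots\!\int_\gamma\omega_{g,n+j},
\end{equation}
where the last $j$ variables are integrated.

We now sum over filling fractions. For $\epsilon\in\C^\kappa$, the coefficients of $P_n[\varpi+\epsilon\cdot\nu]$ are polynomials in $\epsilon$. The variation of the partition function with $\epsilon$ is the series $Z(\epsilon)\in1+\hbar\,\C[\epsilon][[\hbar]]$ given by
\begin{equation}\label{Z}
\log Z(\epsilon)=\sum_j\frac{\epsilon_j}{2\pi i}\int_0^1d\sigma\oint_{\mathcal B_j}\big(P_1[\varpi+\sigma\epsilon\cdot\nu]-\varpi-\sigma\epsilon\cdot\nu\big).
\end{equation}

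\begin{definition}[Non-perturbative differentials]
Let $\theta$ be a theta function with $\theta(0)=1$, and let $u\in\hbar\,\C^\kappa[[\hbar]]$. The forms $W_n^{\rm np}[\varpi,u]$ are the cumulants of
\begin{equation}\label{np}
\frac{Z(\partial_w)\,P_n^\bullet[\varpi+\nu\cdot\partial_w]\;\theta(w)}{Z(\partial_w)\,\theta(w)}\bigg|_{w=u}.
\end{equation}
\end{definition}

Expanding $\theta$ in a Fourier series turns \eqref{np} into the sum over filling fractions of \cite{EM,BoE}. If $\kappa=0$, then $W_n^{\rm np}=P_n[\varpi]$.

\subsection{The reconstruction theorem}

\begin{theorem}\label{main}
Consider a tame system with simple turning points. The form $\eta$ has no residue above $\RR$. Let $\varpi\in\Omega_U[[\hbar]]$ be the unique series such that $\varpi-\eta$ is holomorphic above $S$ and has vanishing $\mathcal A$-periods, and put
\[
u_j=\frac1{2\pi i}\oint_{\mathcal B_j}(\varpi-\eta).
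\]
Then $u=O(\hbar)$, and there is a theta function $\theta$, with $\theta(0)=1$ and depending only on $L_0$ and the cycles, such that
\[
W_n=W_n^{\rm np}[\varpi,u]\qquad\text{for all }n\geq1 .
\]
\end{theorem}

By Proposition \ref{tamegauge}, the theorem applies to every system with simple turning points after a rational gauge transformation. This includes the companion systems of scalar equations of any order.

\section{Determinantal formulas as current correlators}\label{SecProof}

\subsection{Results used about the basic representation}

Extend $\g(K_a)$ centrally by $[\hat X,\hat Y]=\widehat{[X,Y]}+\Res_a(dX,Y)$. Let $\mathbb V_a$ be the basic representation, that is, the irreducible module generated by a vector $\vac$ killed by $\g(\OO_a)$. For $X\in\g$, the current is $J(X)=\sum_j\widehat{Xt^j}\,t^{-j-1}dt$. We extend it linearly to $X$ depending on $t$. We use the following four published results.

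\begin{enumerate}
\item[(J1)] (\cite{FBZ}, Chapters 9 and 10.) For a finite non-empty set $A\subset\PP$, there is a unique linear form $\langle\cdot\rangle$ on $\bigotimes_{a\in A}\mathbb V_a$ that is invariant under $\g(\OO(\PP\setminus A))$ and equals $1$ on the vacuum. Inserting $\widehat{X_it^{-1}}\vac$ at further points $x_i$ gives symmetric rational forms $\langle J(X_1)\cdots J(X_n)v\rangle$, with poles only at $x_i\in A$ and $x_i=x_j$. Their expansions at $a\in A$ are given by the action of the currents on $v$. Their expansions on the diagonals are given by
\begin{equation}\label{OPE}
J(X)(t_1)J(Y)(t_2)=\frac{(X,Y)dt_1dt_2}{(t_1-t_2)^2}+\frac{J([X,Y])(t_2)\,dt_1}{t_1-t_2}+{:}J(X)(t_1)J(Y)(t_2){:}\,.
\end{equation}
\item[(J2)] (Frenkel and Zhu \cite{FZ}.) On the vacuum, the first cumulant of these forms vanishes and the others are given by the right-hand side of \eqref{Wn}.
\item[(J3)] Let $\mathfrak s\simeq\mathfrak{sl}_2$ be a root subalgebra. The subspace generated from $\vac$ by $\mathfrak s(K_a)$ is the basic representation of affine $\mathfrak{sl}_2$. It is already generated by the elements $t^j\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$, $j\in\mathbb Z$ (Lepowsky and Wilson \cite{LW}). Moreover $J(e)^2=0$ for nilpotent $e\in\mathfrak s$ \cite{FK}. Hence the field $\mathsf T={:}J(m)^2{:}$ is the same for all $m\in\mathfrak s$ with $(m,m)=2$.
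\item[(J4)] (\cite{PS}, Chapter 11.) Consider loops on a small circle around $a$ with values in the simply connected cover $G_{sc}$ of $G$. The vacuum matrix coefficient of $\mathbb V_a$ is a holomorphic function $\varsigma$ on the central extension of this loop group. It has degree one under the center. It is left invariant under loops that extend holomorphically outside the circle, and right invariant under loops that extend inside.
\end{enumerate}

An element $R=e^Y\in G_1(K_a)$ acts on $\mathbb V_a[[\hbar]]$ by $\hat R=e^{\hat Y}$. The group $G(\OO_a[[\hbar]])$ also acts, and it fixes $\vac$. These operators multiply as in the group, up to scalars, and the commutation relations give
\begin{equation}\label{conj}
\hat R\,J(X)\,\hat R^{-1}=J(\Ad_RX)+(R^{-1}dR,X).
\end{equation}
With $F$ as in \eqref{F}, we define the \emph{Cartan current} and the \emph{state of the system} by
\[
\J(p.h)=J(M_0(p)h),\qquad v=\bigotimes_{b\in\RR}v_b,\qquad v_b=\hat F^{-1}\vac\in\mathbb V_b[[\hbar]].
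\]

\begin{lemma}\label{moments}
For all $n\geq0$ we have $W_n^\bullet=\big\langle\prod_{i=1}^n(\J+\eta)(p_i.h_i)\;v\big\rangle$.
\end{lemma}

\begin{proof}
Since $\log F$ is regular outside $\RR$, the form $\langle\cdot\rangle$ is invariant under $\hat F$ acting at all the points $b$ and $x_i$ at once. This turns $v$ into the vacuum. By \eqref{conj} and \eqref{eta}, it turns $(\J+\eta)(p_i.h_i)$ into $J(Mh_i)+W_1(p_i.h_i)$. We conclude by (J2).
\end{proof}

For an equivariant Laurent germ $\xi$ above $a$, we write $\hat\xi$ for the operator of $M_0\xi$ on $\mathbb V_a$. By \eqref{orth} and (i$'$),
\begin{equation}\label{heis}
[\hat\xi,\hat\xi']=\Res_a(d\xi,\xi'),\qquad \hat\xi\,\vac=0\ \text{ if $\xi$ is holomorphic}.
\end{equation}
The module defined by these relations is the polynomial Fock module in the polar germs, which is irreducible. It is therefore isomorphic to the subspace $\mathcal F_a\subset\mathbb V_a$ that the $\hat\xi$ generate from $\vac$.

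\subsection{The classical limit and the theta function}

Let $\mathcal G_n^\epsilon$ be the family whose cumulants are $\epsilon\cdot\nu,\ B,\ 0,\ 0,\dots$

\begin{proposition}\label{theta}
There is a theta function $\theta$ with $\theta(0)=1$ such that
\begin{equation}\label{classical}
\langle\J(p_1)\cdots\J(p_n)\vac\rangle=\mathcal G_n^{\partial_w}(p_1,\dots,p_n)\,\theta(w)\big|_{w=0}\qquad\text{for all }n.
\end{equation}
\end{proposition}

\begin{proof}
Let $C_n$ be the cumulants of the left-hand side. By \eqref{OPE} and \eqref{orth}, the forms $C_n-\delta_{n,2}B$ have no pole at $x_i=x_j$. They have no other pole, because $M_0\,dt$ is holomorphic at every point of $\Sigma$. So they are symmetric tensors in the $\nu_j$. We define a formal series $\theta$ by $\theta(0)=1$ and
\begin{equation}\label{Cn}
C_n=\delta_{n,2}B+\prod_{i=1}^n(\nu(p_i)\cdot\partial_w)\log\theta\,\big|_{w=0}.
\end{equation}
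This is equivalent to \eqref{classical}.

Fix $o\in U\setminus\RR$. For a polar germ $\zeta$ above $o$, put $\mathcal T(\zeta)=\varsigma(e^{\hat\zeta})$. By (J4) this function is entire on every finite-dimensional space of germs. By (J1) its Taylor series is
\begin{equation}\label{tau}
\mathcal T(\zeta)=e^{B(\zeta,\zeta)/2}\,\theta(\nu(\zeta)).
\end{equation}
Since $\zeta\mapsto\nu(\zeta)$ is onto, $\theta$ is entire.

Take a class in $\Gamma$ with periods $(m,m')$, and choose a polar germ $\xi_-$ above $o$ with $\nu(\xi_-)=\tau m-m'$. By \eqref{periods}, the form
\[
\Omega=-B(\xi_-,\cdot)+2\pi i\,m\cdot\nu
\]
represents $2\pi i$ times this class. So it has equivariant primitives $\xi$, locally on $\PP$, whose differences are sections of $2\pi i\mathcal Q$. Since $\exp(2\pi iQ)=1$ in $G_{sc}$, the maps $\exp(M_0\xi)$ glue together. By (i$'$) they define a holomorphic map $\PP\setminus\{o\}\to G_{sc}$.

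Near $o$ write $\xi=\xi_-+\xi_+$ with $\xi_+$ holomorphic. Left invariance of $\varsigma$ gives
\[
\varsigma(e^{\hat\xi_-}e^{\hat\xi_+}e^{\hat\zeta})=c\,\mathcal T(\zeta)
\]
with $c\neq0$ independent of $\zeta$. By \eqref{heis} and right invariance, the left-hand side equals $e^{\Omega(\zeta)}\mathcal T(\zeta+\xi_-)$. Now substitute \eqref{tau}. The terms $B(\xi_-,\zeta)$ cancel, and we obtain \eqref{quasi}.
\end{proof}

\subsection{The state at a turning point}

\begin{proposition}\label{local}
Let $b\in\RR$, and put $\mathcal I=\J+\eta+\hbar^{-1}y\,ds$ near $p_b$, with $y(p_b)=0$. Then:
\begin{enumerate}
\item $v_b\in\mathcal F_b[[\hbar]]$;
\item for $h\in\z$, the series $\mathcal I(z.h)\,v_b/dt$ is regular at $t=0$;
\item for $\alpha\in\{\alpha_1,\dots,\alpha_k\}$, the series $\mathcal I(z.\alpha)^2\,v_b/dt^2$ is regular at $t=0$, the square being regularized as in Definition \ref{defTR}.
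\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{gauge} and \eqref{conj}, the three assertions are unchanged by a gauge transformation $H\in G(\OO_b[[\hbar]])$, which replaces $F$ by $H^{-1}FH_0$. So we may assume the normal form of Proposition \ref{normal}.

The argument that gave \eqref{Ftilde}, applied in the group $C$, shows that $M=\Ad_{F'}M_0$ with $\log F'\in\hbar\,\mathfrak c(K_b)[[\hbar]]$. Then $F=F'e^{M_0\xi}$, so $\log F$ also takes values in $\mathfrak c$. Hence the coefficients of $v_b$ are obtained from $\vac$ by the commuting algebras $\z(K_b)$ and $\mathfrak s_i(K_b)$. By (J3) we may replace $\mathfrak s_i(K_b)$ by its elements $t^jE_i=M_0(z^{2j+1}\alpha_i)$. This proves the first point.

By \eqref{conj} and \eqref{D},
\[
\hat F\,\mathcal I(z.h)\,\hat F^{-1}=J(Mh)+\hbar^{-1}(D,Mh)\,ds .
\]
It is enough to check the last two points for this operator acting on $\vac$. For $h\in\z$ we have $Mh=h$, which gives the second point.

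For $h=\alpha_i$, put $m=M\alpha_i\in\mathfrak s_i$, and let $A\,dt$ be the component of $\hbar^{-1}D\,ds$ in $\mathfrak s_i$. Then $(m,m)=2$ and $m'=[A,m]$, where the prime denotes $d/dt$. By \eqref{OPE} and (J3), the regularized square of $J(m)$ is
\[
\mathsf T+J([m',m])\,dt-\tfrac12(m',m')\,dt^2 .
\]
In $\mathfrak{sl}_2$ we have
\[
[m',m]=4A-2(A,m)m,\qquad -\tfrac12(m',m')=2(A,A)-(A,m)^2 .
\]
Therefore
\[
\big(J(m)+(A,m)dt\big)^2=\mathsf T+4J(A)\,dt+2(A,A)\,dt^2 .
\]
The singular quantity $m$ has disappeared. Since $A$ is regular at $t=0$, so is the action of the right-hand side on $\vac$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: decomposition into Gaussian functionals.}
Let $f=\hat\xi_1\cdots\hat\xi_l\,\vac$ belong to $\mathcal F=\bigotimes_b\mathcal F_b$. By (J1), the form $\langle\J(p_1)\cdots\J(p_n)f\rangle$ is an iterated residue of $\langle\J(p_1)\cdots\J(p_{n+l})\vac\rangle$ against $\xi_1,\dots,\xi_l$. Define $\langle\J(p_1)\cdots\J(p_n)f\rangle_\epsilon$ by the same iterated residue of $\mathcal G_{n+l}^\epsilon$.

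The only poles of $\mathcal G^\epsilon$ are the double poles of $B$. So this definition respects the relations \eqref{heis}, and it is well defined on $\mathcal F$. By construction, the expansions of these forms above $\RR$ are again given by the action of $\J$ on $f$. The first point of Proposition \ref{local} allows us to take $f=v$. Lemma \ref{moments} and Proposition \ref{theta} then give
\begin{equation}\label{decomp}
W_n^\bullet=\Big\langle\prod_{i=1}^n(\J+\eta)(p_i)\;v\Big\rangle_{\epsilon=\partial_w}\theta(w)\Big|_{w=0}.
\end{equation}
Let $P_n^\epsilon$ be the cumulants of $\langle\prod_i(\J+\eta)(p_i)\,v\rangle_\epsilon/\langle v\rangle_\epsilon$.

\emph{Step 2: poles and periods.}
Let $(\xi_l)$ be a basis of the polar germs above $\RR$. Each coefficient of $v$ is a polynomial in the $\hat\xi_l$ applied to $\vac$. By Wick's theorem there is a series $\Upsilon=1+O(\hbar)$, with polynomial coefficients, such that
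\[
\langle e^{\J(\phi)}v\rangle_\epsilon=e^{\epsilon\cdot\nu(\phi)+B(\phi,\phi)/2}\;\Upsilon\Big(\big(\epsilon\cdot\nu(\xi_l)+B(\xi_l,\phi)\big)_l\Big).
\]
Here $\phi$ is a combination of evaluations at the $p_i$, with coefficients of square zero. Take the logarithm and use \eqref{periods}. We find that
\begin{equation}\label{rest}
P_n^\epsilon-\delta_{n,1}(\eta+\epsilon\cdot\nu)-\delta_{n,2}B
\end{equation}
is $O(\hbar)$, has poles only above $\RR$, has no residues, and has vanishing $\mathcal A$-periods. We also find
\begin{equation}\label{dlog}
\partial_{\epsilon_j}\log\langle v\rangle_\epsilon=\frac1{2\pi i}\oint_{\mathcal B_j}(P_1^\epsilon-\eta-\epsilon\cdot\nu).
\end{equation}

\emph{Step 3: loop equations.}
Insert the last two points of Proposition \ref{local} in $\langle\cdot\rangle_\epsilon$ and pass to cumulants. For $h\in\z$, the form $P_{n+1}^\epsilon(z.h,I)$ is holomorphic at $p_b$. For the roots we get
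\begin{multline}\label{loop}
\frac2\hbar\,y_\alpha ds\;P_{n+1}^\epsilon(z.\alpha,I)+P_{n+2}^\epsilon(z.\alpha,z.\alpha,I)\\
+\sum_{I_1\sqcup I_2=I}P^\epsilon_{|I_1|+1}(z.\alpha,I_1)P^\epsilon_{|I_2|+1}(z.\alpha,I_2)=O(z^2)\,dz^2 .
\end{multline}
The first statement and Step 2 show that the $\z$-components of $\eta$ have no residue at $p_b$. The $\alpha$-components have none either, because equivariance makes them of the form $f(z^2)dz$. So $\varpi$ exists: it is obtained by subtracting from $\eta$ a form $B(\xi,\cdot)$ with $\xi$ above $\RR$.

\emph{Step 4: the recursion.}
Let $\omega$ be an equivariant form with vanishing $\mathcal A$-periods and with poles only above $\RR$, whose $\z$-components are holomorphic at each $p_b$. Then
\begin{equation}\label{proj}
\omega(p.h)=\frac14\sum_{(b,\alpha)}\Res_{z=0}\ \omega(z.\alpha)\int_0^zB(\,\cdot\,.\alpha,p.h).
\end{equation}
Indeed, the singular part of $B(z.\alpha,z'.h)$ is $(\alpha,h)\big((z-z')^{-2}+(z+z')^{-2}\big)dz\,dz'$. So both sides have the same polar parts and the same $\mathcal A$-periods.

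Apply \eqref{proj} to $P_{n+1}^\epsilon-\delta_{n,0}(\varpi+\epsilon\cdot\nu)-\delta_{n,1}B$. The form $y_\alpha ds$ has a zero of order exactly two, so \eqref{loop} determines the polar part of $P_{n+1}^\epsilon(z.\alpha,I)$. The result is \eqref{TR}. Hence
\[
P_n^\epsilon=P_n[\varpi+\epsilon\cdot\nu].
\]

\emph{Step 5: conclusion.}
At order $\hbar^0$, the form $P_1^0$ equals both $\eta$ and $\varpi$. So $u=O(\hbar)$. Comparing \eqref{dlog} with \eqref{Z} gives
\[
\langle v\rangle_\epsilon=\langle v\rangle_0\;Z(\epsilon)\,e^{\epsilon\cdot u}.
\]
We insert this in \eqref{decomp}. The operator $e^{u\cdot\partial_w}$ moves the point of evaluation from $0$ to $u$. The case $n=0$ shows that $\langle v\rangle_0^{-1}=Z(\partial_w)\theta(u)$. Thus $W_n^\bullet$ equals \eqref{np}. \qed

\subsection{The wave functions}

The wave functions of the recursion are the exponentials of its integrated differentials. Together with Theorem \ref{main}, the next formula expresses them through the WKB solution.

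\begin{proposition}
Let $e_{\pm\alpha}$ be root vectors with $(e_\alpha,e_{-\alpha})=1$. Let $p$ lie in the formal neighborhood of $q\in\Sigma^\circ$. Put $A=\Psi^{-1}d\Psi/dx$ and
\[
\check W_n=W_n(p_1.\alpha,\dots,p_n.\alpha)+\delta_{n,1}\frac{(\alpha,y)ds}{\hbar}-\delta_{n,2}\frac{2\,dx_1dx_2}{(x_1-x_2)^2}.
\]
Then
\begin{multline*}
\exp\sum_{n\geq1}\frac1{n!}\int_q^p\!\cdots\!\int_q^p\check W_n
=(\Ad_{\Psi(p)}e_\alpha,\Ad_{\Psi(q)}e_{-\alpha})\\
+(x(p)-x(q))^2\,(A(p),e_\alpha)\,(A(q),e_{-\alpha}).
\end{multline*}
\end{proposition}

\begin{proof}
In $\mathbb V_{x(q)}$, the construction of Frenkel and Kac \cite{FK} gives
\[
\exp\Big(\sum_{j>0}\frac{t^j}{j}\,\widehat{\alpha t^{-j}}\Big)\vac=t^2\,\frac{J(e_\alpha)}{dt}\;\widehat{e_{-\alpha}t^{-1}}\,\vac .
\]
Apply $\hat V$ and then $\langle\cdot\rangle$, and evaluate both sides with \eqref{conj} and (J2). Finally multiply by $e^{(\alpha,\Phi(p)-\Phi(q))}$.
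\end{proof}

\section{Classification of the quantizations}\label{SecQ}

\begin{theorem}\label{bij}
Let $L_0\in G(\OO(U))$ have simple turning points and satisfy (i). Consider the tame systems with leading term $L_0$, modulo conjugation by $G_1(\C)$. The map $L\mapsto(\varpi,u)$ is a bijection from this set onto $\Omega_U[[\hbar]]\times\hbar\,\C^\kappa[[\hbar]]$.
\end{theorem}

\begin{proof}
Define $\pi:\g(\OO(U))\to\Omega_U$ by $\pi(X)(p.h)=(X,M_0h)\,ds$. By Proposition \ref{normal}, the operator $1-\Ad_{L_0}^{-1}$ has constant rank on $U$. The same proposition shows that, locally on $U$, the map $\pi$ is onto and its kernel is the image of this operator. Since $U$ is affine, both facts hold globally. We use two modifications of a tame system, at an order $j\geq1$.

(A) Let $L$ and $L'=Le^{\hbar^jX+O(\hbar^{j+1})}$ be tame. Then $M'\equiv M$ modulo $\hbar^j$, so we can choose $F'\equiv F$ modulo $\hbar^j$. At order $\hbar^j$, the series $\log\Lambda$ changes by the Cartan part of $\Ad_{V_0}^{-1}X$. Hence \eqref{W1} gives
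\[
\varpi'=\varpi+\hbar^{j-1}\pi(X)+O(\hbar^j),\qquad u'=u+O(\hbar^j).
\]
Every value of $\pi(X)$ occurs. Indeed, Lemma \ref{taming} makes $Le^{\hbar^jX}$ tame by a gauge transformation congruent to $1$ modulo $\hbar^j$, and this changes $X$ by an element of $\ker\pi$.

(B) Let $\xi$ be an equivariant meromorphic function with poles only above $S\cup\RR$. Its polar part $\xi_S$ above $S$ can be prescribed freely. Apply Lemma \ref{taming} to $\tilde F=Fe^{\hbar^jM_0\xi}$. We get a tame system $L^R$ with $R=e^{\hbar^jY+O(\hbar^{j+1})}$, where $Y\in\g(\OO(U))$ is any element such that $Y-M_0\xi$ is regular on $S$. For this system $\eta'=\eta-\hbar^jd\xi$, and so
\[
\varpi'=\varpi+\hbar^jB(\xi_S,\cdot),\qquad u'=u+\hbar^j\nu(\xi_S).
\]

\emph{Surjectivity.} Lemma \ref{taming} provides one tame system. Suppose that $\varpi$ has the required value modulo $\hbar^{j-1}$ and $u$ has it modulo $\hbar^j$. Modification (A) corrects $\varpi$ modulo $\hbar^j$. Then (B) corrects $u$ modulo $\hbar^{j+1}$. Both change $L$ and $F$ by $O(\hbar^j)$, so the process converges to a tame system with the required data.

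\emph{Injectivity.} Let $L$ and $L'$ have the same data and agree modulo $\hbar^j$. By (A) we have $\pi(X)=0$. So $L'$ agrees modulo $\hbar^{j+1}$ with the gauge transform of $L$ by some $e^{\hbar^jY}$, with $Y\in\g(\OO(U))$. It follows that $F'\equiv e^{-\hbar^jY}Fe^{\hbar^jM_0\xi}$ modulo $\hbar^{j+1}$, for some $\xi$ as in (B). Hence $Y-M_0\xi$ is regular on $S$.

Now compare $L'$ with the system produced by (B), using (A) at order $j+1$. This gives $\nu(\xi_S)=0$. By \eqref{periods}, the form $B(\xi_S,\cdot)$ is exact, equal to $-d\xi'$ for an equivariant function $\xi'$. The function $Y-M_0\xi'$ is regular on $\PP$, so it is a constant $Y_0$. Since $\Ad_{L_0}$ fixes $M_0\xi'$, conjugation by $e^{\hbar^jY_0}$ makes $L$ and $L'$ agree modulo $\hbar^{j+1}$. Constant conjugations do not change the data, and we conclude by induction.
\end{proof}

\section{The topological type property}\label{SecTT}

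\subsection{A necessary and sufficient condition}

Besides the existence of an expansion in $\hbar$, which is automatic here, the topological type property \cite{BBE,EBM,Mar} consists of three conditions:
\begin{itemize}
\item \emph{parity}: $W_n|_{\hbar\to-\hbar}=(-1)^nW_n$;
\item \emph{pole structure}: $W_n-\delta_{n,2}B$ has poles only above the turning points;
\item \emph{leading order}: $W_n=O(\hbar^{n-2})$.
\end{itemize}

\begin{theorem}\label{TT}
For a tame system with simple turning points, the leading order condition holds if and only if $\kappa=0$. Moreover, the following are equivalent:
\begin{enumerate}
\item the system is of topological type;
\item $\kappa=0$ and $W_1$ has no pole above $S$;
\item $W_n=\sum_{(g,n)\neq(0,1)}\hbar^{2g-2+n}\omega_{g,n}$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\kappa=0$, then $W_n=P_n[\varpi]$, which is $O(\hbar^{n-2})$ by \eqref{shift}. Conversely, the leading order condition gives $C_n=W_n|_{\hbar=0}=0$ for $n\geq3$. By \eqref{Cn}, $\log\theta$ is then a quadratic polynomial. By \eqref{quasi}, its Hessian $\mathsf H$ satisfies $\mathsf H(\tau m-m')=-2\pi im$ on $\Gamma$, and hence for all $(m,m')\in\mathbb Q^{2\kappa}$. Taking $m=0$ gives $\mathsf H=0$, and then $\kappa=0$.

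It follows that the first statement implies the second. The second gives $\varpi=0$, and hence the third. The third clearly implies the first.
\end{proof}

\subsection{Generic singularities}

Let $\lambda_1,\dots,\lambda_l$ be dominant coweights with sum $\lambda_a$. Let $\mathsf L$ be the Levi subgroup that centralizes $\lambda_a$, and let $N_\pm$ be the corresponding unipotent radicals. We say that the singularity at $a\in S$ is \emph{generic of type $\lambda_a$} if
\[
L=A\,\mathsf t\,A',\qquad \mathsf t=\prod_i(t-\hbar c_i)^{-\lambda_i},\qquad A,A'\in G(\OO_a[[\hbar]]),\quad c_i\in\C[[\hbar]],
\]
and if $A'(0)A(0)$ lies in $N_-\mathsf LN_+$, with a middle factor that is regular semisimple in $\mathsf L$. The last condition is open and dense.

\begin{proposition}\label{generic}
At a generic singularity there is $H\in G(\OO_a[[\hbar]])$ with $L^H\in\mathsf t\,T(\OO_a[[\hbar]])$. In particular, $\Sigma$ is unramified above $a$, conditions (i) and (ii) hold, and $\Delta$ has a pole of order $(2\rho,\lambda_a)$, where $2\rho$ is the sum of the positive roots.
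\end{proposition}

The proof is in Appendix \ref{AppB}.

\begin{remark}
If $\partial$ does not vanish at $a$, the polar part of $\varpi$ above $a$ is that of
\[
\frac1\hbar\sum_i\lambda_i\Big(\log t-\frac{\hbar\partial}{\delta_\hbar-1}\log(t-\hbar c_i)\Big)ds .
\]
For $s=x$ and $c_i=-\frac12$, these are correction terms of the kind used in the logarithmic topological recursion of \cite{Log}.
\end{remark}

\begin{theorem}\label{nogo}
Consider a system with simple turning points, generic singularities and non-constant $L_0$. Put $\lambda=\sum_{a\in S}\lambda_a$, and let $\mathsf h$ be the Coxeter number. Then
\[
\kappa=(\rho,\lambda)-r+\dim H^0(\Sigma,\h)^\We\ \geq\ \mathsf h-1-r .
\]
In types $D_r$ ($r\geq4$), $E_6$, $E_7$, $E_8$ the system is never of topological type. In type $A_r$ it can be so only if $\lambda$ is the highest root.
\end{theorem}

\begin{proof}
At a turning point the rank of $\mathcal Q$ drops by $k$, which is the order of the zero of $\Delta$. It does not drop on $S$. Since $\Delta$ has as many zeros as poles, the Euler characteristic of $\mathcal Q\otimes\C$ is $2r-(2\rho,\lambda)$. Together with Poincar\'e duality, this gives the formula for $\kappa$.

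The small loops around the points of $S$ have zero sum in the homology of $U$. So their images under $L_0$ have zero sum in $\pi_1(G)$, which means that $\lambda\in Q$. Also $\lambda\neq0$, because $L_0$ is not constant. Every non-zero dominant element of $Q$ dominates the highest root, whose height is $\mathsf h-1$. Hence $(\rho,\lambda)\geq\mathsf h-1$, with equality only for the highest root.

The number $\mathsf h-1-r$ equals $0$, $r-3$, $5$, $10$, $21$ in types $A_r$, $D_r$, $E_6$, $E_7$, $E_8$. We conclude by Theorem \ref{TT}.
\end{proof}

\subsection{Application to $\PP$}

Take $s=x$, $S=\{\infty\}$ and $L=\left(\begin{smallmatrix}x+c\hbar&-1\\1&0\end{smallmatrix}\right)$. The turning points $x=\pm2$ are simple. The Gauss decomposition of $L$ shows that the singularity at infinity is generic of type $\alpha$. The cameral curve is rational, so $\kappa=0$.

At infinity the large diagonal entry of $\Lambda$ is $x+c\hbar+O(1/x)$. By \eqref{W1}, the polar part of $W_1$ there is $(c-\frac12)\,\alpha\,dx/x$. Hence
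\[
W_n=P_n\big[(c-\tfrac12)\,dy\big].
\]
The system is of topological type exactly when $c=\frac12$. This recovers the reconstruction theorem of \cite{Mar}.

\subsection{Groups that are not simply-laced}\label{SecBCFG}

Let $G$ be of type $B_r$, $C_r$, $F_4$ or $G_2$, with long roots of square length $2$. It is the fixed subgroup of a diagram automorphism of the adjoint group $G'$ of type $D_{r+1}$, $A_{2r-1}$, $E_6$ or $D_4$ respectively. The invariant form of $\g'$ restricts to that of $\g$, and every root of $G'$ restricts to a root of $G$. The definitions of $\Sigma$, $M$, $W_n$ and of simple turning points make sense for $G$.

\begin{theorem}
A $G$-system with simple turning points also has simple turning points as a $G'$-system. If it is tame as a $G'$-system, then its correlation functions are obtained from the forms $W_n^{\rm np}[\varpi,u]$ of the cameral curve $\Sigma'$ of $G'$, by pulling back along $\Sigma\to\Sigma'$ and restricting to $\h\subset\h'$. Tameness holds if the singularities are generic, and it can always be reached by a rational gauge transformation in $G'$.
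\end{theorem}

\begin{proof}
The roots of $G'$ that equal $1$ on $e^{y(p)}$ are those that restrict to some $\pm\alpha_i$. Suppose that two of them are neither proportional nor orthogonal. Then their sum or difference is another such root. Its restriction has the form $\pm\alpha_i\pm\alpha_j$, which is never one of the $\pm\alpha_l$. This contradiction shows that the turning point is simple for $G'$.

A gauge transformation $V$ that diagonalizes $L$ in $G$ also does so in $G'$. So $M$ and the $W_n$ are restrictions of those of $G'$, and Theorem \ref{main} applies. Dominant coweights of $G$ are dominant for $G'$, and regular semisimple elements of a Levi subgroup stay regular. So generic singularities stay generic. The last assertion follows from Propositions \ref{generic} and \ref{tamegauge}.
\end{proof}

\section{Conclusion and outlooks}

The non-perturbative topological recursion computes the correlation functions of every rational difference system with simple turning points, once a tame gauge has been chosen. The topological type property describes the special case in which the Prym variety is a point and the curve is not deformed. Three questions lie outside our results.
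\begin{itemize}
\item A degenerate turning point can be put in $S$, but its polar parts then become input data. To compute them, one would need to replace $\mathfrak{sl}_2$ in Proposition \ref{local} by a larger centralizer.
\item For elliptic difference equations the space of invariant forms in (J1) is in general no longer one-dimensional, and the determinantal formulas need a different kernel.
\item We have not addressed the summability of the series in $\hbar$, nor their relation with the connection matrices of analytic solutions.
\end{itemize}

\appendix

\section{Appendix: existence of a tame gauge}\label{AppA}

We prove Proposition \ref{tamegauge}. By Lemma \ref{taming} it is enough to achieve (i$'$) by a gauge transformation that does not depend on $\hbar$.

Let $a\in S$. The elements $\exp(M_0\xi)$, for equivariant holomorphic germs $\xi$ above $a$, form a connected commutative pro-algebraic subgroup of $G(K_a)$. It is bounded, because over a finite extension $\C((z))$ of $K_a$ it is conjugate into $T(\C[[z]])$. So the closure of one of its orbits in the affine Grassmannian $G(K_a)/G(\OO_a)$ is a projective variety. Borel's fixed point theorem gives a fixed point $g_aG(\OO_a)$. Differentiating, we see that $\Ad_{g_a}^{-1}M_0$ satisfies (i$'$).

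The $g_a$ define a $G$-bundle on $\PP$, which is trivial on the affine line $\PP\setminus\{o\}$. Hence there is $R_1\in G(\OO(U\setminus\{o\}))$ with $R_1\in g_aG(\OO_a)$ for all $a\in S$.

It remains to treat the point $o$. Let $\mathsf I$ be the standard Iwahori subgroup of $G(K_o)$. The Birkhoff decomposition (\cite{PS}, Chapter 8) says that $G(K_o)$ is the union, over all coweights $\mu$, of the sets $G(\C[t^{-1}])\,t^\mu\,\mathsf I$. Factorization into root subgroups gives $t^\mu\mathsf It^{-\mu}\subset G(\C[t^{-1}])G(\OO_o)$. So we can write
\[
R_1^{-1}V_0=R_2\,g\,t^\mu,\qquad R_2\in G(\C[t^{-1}]),\quad g\in G(\OO_o).
\]
Take $R=R_1R_2$. Then $\Ad_R^{-1}M_0=\Ad_g|_\h$ is holomorphic above $o$. The factor $R_2$ is regular on $S$, so (i$'$) still holds there. \qed

\section{Appendix: diagonalization at a generic singularity}\label{AppB}

We prove Proposition \ref{generic}. Let $\mathfrak m=(t,\hbar)\subset\OO_a[[\hbar]]$. The operators $\delta_\hbar^{\pm1}$ preserve the powers of $\mathfrak m$. The element $\mathsf t$ is central in $\mathsf L$, and $\alpha(\mathsf t)^{-1}\in\mathfrak m$ for every root $\alpha$ of $N_+$.

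After the gauge transformation $A'^{-1}$ we have $L=g\,\mathsf t$, where $g=n_-\ell\,n_+$ has its factors in $N_-$, $\mathsf L$, $N_+$. Suppose that $n_\pm\equiv1$ modulo $\mathfrak m^j$ for some $j\geq0$. Then $n_+'=\mathsf t^{-1}n_+\mathsf t\equiv1$ modulo $\mathfrak m^{j+1}$. So we can factorize
\[
n_+'\,\delta_\hbar^{-1}(n_-)=\tilde n_-\tilde\ell\,\tilde n_+,
\]
with $\tilde n_-\equiv1$ modulo $\mathfrak m^j$ and $\tilde\ell,\tilde n_+\equiv1$ modulo $\mathfrak m^{j+1}$. The gauge transformation $\delta_\hbar^{-1}(n_-)\,\tilde n_+^{-1}$ replaces $g$ by
\[
\delta_\hbar(\tilde n_+)\;\ell\;(\mathsf t\,\tilde n_-\mathsf t^{-1})\;\tilde\ell\ \equiv\ \ell\pmod{\mathfrak m^{j+1}}.
\]
The product of these transformations converges $\mathfrak m$-adically. It brings $L$ to the form $\ell\,\mathsf t$ with $\ell\in\mathsf L(\OO_a[[\hbar]])$, and the value $\ell(0)$ is unchanged. Since $\mathsf t$ is central in $\mathsf L$, a constant conjugation and Lemma \ref{split} in the group $\mathsf L$ bring $\ell$ into $T$.

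We may then take $V=H$, which gives (i) and (ii) and shows that $\Sigma$ is unramified above $a$. The factor $1-\alpha(\Lambda_0)$ of $\Delta$ has a pole of order $(\alpha,\lambda_a)$ if this number is positive, and it is a unit otherwise. \qed

\end{document}
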